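\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[From one Sobolev level to all]{Characteristic boundary value problems:\\ estimates from one Sobolev level to all the others}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Morando, Secchi and Trebeschi showed that an $H^1_{tan}$ estimate for a characteristic boundary value problem yields an $L^2$ estimate, provided that it persists under all perturbations of order zero. We remove this proviso for hyperbolic evolution problems with the correct number of boundary conditions. An estimate on the sets $\{t<T\}$, for one problem, at one level and with any finite loss of derivatives, implies existence, uniqueness and the estimate with the same loss at every real level. Nothing is assumed about the dual problem. Two examples show that the proviso cannot be dropped without some further assumption.
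\end{abstract}

\maketitle

\section{Introduction and main results}

A free boundary problem for a hyperbolic system, once straightened and linearized, becomes a boundary value problem in a half-space for the physical unknown $u$ and the front $\psi$. If the uniform Lopatinski\u{\i} condition of Kreiss \cite{K} and Majda \cite{Ma} fails, the a priori estimates lose derivatives. In magneto-hydrodynamics they are usually found by the energy method, in the conormal space $H^1_{tan}$, see \cite{T}. One then needs the existence of solutions, and estimates at other Sobolev levels.

To change the level one conjugates the problem by a weight. This creates a commutator of order zero, which an estimate with loss does not absorb in general. The usual remedy is to require the estimate to be stable under perturbations of order zero. Coulombel \cite{C} proved well-posedness in this way, from estimates for the problem and for its dual. Morando and Secchi \cite{MS1,MS2} obtained higher regularity, starting from $L^2$ solvability. For constant coefficients there is no commutator, and the level can be changed freely, see Eller \cite{E}.

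The work closest to ours is that of Morando, Secchi and Trebeschi \cite{MST}. For $\alpha=0$ or $\alpha=1$ they consider the estimate
\begin{equation}\label{mst}
\gamma\big(\|u\|_s^2+\|h\|^2_{s-1/2}\big)+\gamma^2\|\psi\|_s^2\le C\big(\gamma^{-1-2\alpha}\|F\|^2_{s+\alpha}+\gamma^{-1}\|g\|^2_{s+1/2}\big),
\end{equation}
where $F,g$ are the data, $h$ is the noncharacteristic trace of $u$, and the norms are the $\gamma$-dependent conormal norms of Section \ref{fs}. They assume \eqref{mst} with $s=1$, for functions supported in a half-cylinder, and for all pseudo-differential perturbations of order zero of the boundary condition and, if $\alpha=1$, of the interior equation. They deduce \eqref{mst} with $s=0$ in any smaller half-cylinder. Here we ask whether the estimate for the unperturbed problem alone is enough.

\medskip
Let $n\ge2$ and $\R^n_+=\{x=(x_1,x'):x_1>0\}$. The variable $t=x_n$ is the time. We study the problem
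\begin{equation}\label{bvp}
\mathcal L_\gamma u=F\quad\text{in }\R^n_+,\qquad b_\gamma\psi+\mathcal M_\gamma h=g\quad\text{on }\R^{n-1},
\end{equation}
written $P_\gamma U=f$, with $U=(u,\psi)$ and $f=(F,g)$. The functions $u,\psi,g$ take values in $\mathbb C^N,\mathbb C^q,\mathbb C^d$, where $q\ge0$, and
\begin{gather*}
\mathcal L_\gamma=\gamma+\partial_t+\sum_{j=1}^{n-1}A_j\partial_j+B,\\
b_\gamma=b_n(\gamma+\partial_t)+\sum_{j=2}^{n-1}b_j\partial_j+b,\qquad
\mathcal M_\gamma=M_n(\gamma+\partial_t)+\sum_{j=2}^{n-1}M_j\partial_j+M .
\end{gather*}
The coefficients are smooth matrices, bounded together with all their derivatives. We make two structural assumptions.
\begin{itemize}
\item[$(A)_1$] $A_1(0,x')=\operatorname{diag}(A(x'),0)$, where the $r\times r$ block $A$, $1\le r\le N$, has real eigenvalues and a bounded inverse. Accordingly $u=(u^I,u^{II})$, and $h:=u^I|_{x_1=0}$.
\item[$(A)_2$] $d=p+q$, where $p$ is the number of positive eigenvalues of $A$, counted with multiplicity.
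\end{itemize}
Let $\nu_i$ be the order in $h$ of the $i$-th boundary condition: $\nu_i=0$ if the $i$-th rows of $M_2,\dots,M_n$ vanish identically, and $\nu_i=1$ otherwise. Fix arbitrary losses $\alpha_1,\dots,\alpha_4\ge0$. Denoting by $\|\cdot\|_{s,T}$ the norm of order $s$ on $\{t<T\}$, we set
\begin{align*}
\|U\|^2_{X^s,T}&=\gamma\|u\|^2_{s,T}+\gamma^{2\alpha_1}\|h\|^2_{s-\alpha_1,T}+\gamma^{2\alpha_2}\|\psi\|^2_{s+1-\alpha_2,T},\\
\|f\|^2_{Y^s,T}&=\gamma^{-1-2\alpha_3}\|F\|^2_{s+\alpha_3,T}+\gamma^{-2\alpha_4}\sum_i\|g_i\|^2_{s+\alpha_4-\nu_i,T}.
\end{align*}
We omit $T$ when $T=+\infty$. Our hypothesis involves the single problem \eqref{bvp}.
\begin{itemize}
\item[$(H)_s$] There are $C>0$, $\gamma_0\ge1$ such that
\begin{equation}\label{H}
\|U\|_{X^s,T}\le C\|P_\gamma U\|_{Y^s,T}
\end{equation}
for all $\gamma\ge\gamma_0$, all $T\in\R\cup\{+\infty\}$ and all test pairs $U$, that is, pairs which are smooth up to the boundary and have bounded support.
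\end{itemize}

\begin{theorem}\label{main}
Assume $(A)_1$, $(A)_2$, and let $(H)_{s_0}$ hold for some $s_0\in\R$. Then the following is true for every $s\in\R$.
\begin{itemize}
\item[1.] $(H)_s$ holds.
\item[2.] There are $C_s,\gamma_s$ such that, for $\gamma\ge\gamma_s$ and $\|f\|_{Y^s}<\infty$, problem \eqref{bvp} has exactly one solution with $\|U\|_{X^s}<\infty$. It satisfies $\|U\|_{X^s,T}\le C_s\|f\|_{Y^s,T}$ for all $T\le+\infty$.
\end{itemize}
\end{theorem}

Suppose that the boundary condition has order zero in $h$, as for the current-vortex sheet and plasma-vacuum problems described in \cite{MST}. Then \eqref{mst} is \eqref{H} with $(\alpha_1,\dots,\alpha_4)=(\frac12,1,\alpha,\frac12)$. So \eqref{mst} with $s=1$ on the sets $\{t<T\}$ gives \eqref{mst} for all real $s$, with no stability assumption. It also gives the $L^2$ solution which was the purpose of \cite{MST}, with no estimate for the dual problem. The system need not be symmetrizable, and its multiplicities may vary.

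The hypotheses of Theorem \ref{main} and those of \cite{MST} are not nested. We require the evolution form, $(A)_2$, and an estimate which is global in space and holds on every $\{t<T\}$. We also measure the boundary conditions of order one with one derivative less. The last two requirements cannot be omitted, and the theorem of \cite{MST} becomes false if its stability assumption is simply deleted.

\begin{theorem}\label{counter}
There are two problems \eqref{bvp}, both satisfying $(A)_1$ and $(A)_2$, with the following properties.
\begin{itemize}
\item[1.] The first has $q=1$, $r<N$ and one boundary condition of order one in $h$. For $\alpha=0,1$ it satisfies \eqref{mst} with $s=1$, even uniformly on the sets $\{t<T\}$. It does not satisfy \eqref{mst} with $s=0$ for all large $\gamma$, even for test pairs supported in an arbitrarily small neighborhood of the origin.
\item[2.] The second has $\mathcal M_\gamma=0$. For suitable losses and all large $\gamma$ it satisfies \eqref{H} with $s=0$ and $T=+\infty$. For some $s<0$, \eqref{H} with $T=+\infty$ fails for every large $\gamma$.
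\end{itemize}
\end{theorem}

Section \ref{fs} fixes the function spaces, Section \ref{tt} states the tools, and Section \ref{pf} proves Theorem \ref{main}. The more technical lemmata are proved in Appendix \ref{appA}. Appendix \ref{appB} contains the examples of Theorem \ref{counter}.

\section{Function spaces}\label{fs}

Let $\sigma(x_1)$ be smooth and nondecreasing, equal to $x_1$ near $0$ and to $1$ for large $x_1$. Put
\[
D_1=-i(\sigma\partial_1+\sigma'/2),\qquad D_j=-i\partial_j\quad(j\ge2).
\]
The change of variable $x_1\mapsto\int dx_1/\sigma$, with the factor $\sigma^{1/2}$, is a unitary map of $L^2(\R^n_+)$ onto $L^2(\R^n)$ which takes $D=(D_1,\dots,D_n)$ to $-i\nabla$; compare \cite{NT}. On boundary functions we set $D_1=0$. Functions of $D$ then act on vectors having both interior and boundary components. The \emph{spectrum} of such a vector is the support, in $\xi\in\R^n$, of its spectral measure for $D$.

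With $\Lambda=(\gamma^2+|D|^2)^{1/2}$, $\gamma\ge1$, and the $L^2$ norm $\|\cdot\|$, we define
\[
\|v\|_s=\|\Lambda^sv\|,\qquad \|v\|_{s,T}=\inf\{\|\tilde v\|_s:\ \tilde v=v\text{ for }t<T\}.
\]
We denote the corresponding spaces by $H^s$, and their intersection by $H^\infty$. For $s\in\mathbb N$ these norms are equivalent, uniformly in $\gamma$ and $T$, to the usual weighted $H^s_{tan}$ norms in the interior and Sobolev norms on the boundary. For a second parameter $\lambda\ge1$ we write
\[
|v|_k=\|(1+|D|^2/\lambda^2)^{k/2}v\|,
\]
and $|v|_{k,T}$ for the associated norm on $\{t<T\}$.

Let $\cU^s$ be the space of pairs $U$ such that $u,\partial_1u^I,\psi\in H^s$. By a \emph{solution} of \eqref{bvp} we mean a pair which belongs to some $\cU^s$; its trace $h$ is defined in Section \ref{param}. We put $\widetilde U=(u,\partial_1u^I,h,\psi)$.

Constants never depend on $\gamma$, $\lambda$, $T$ or the position of a time interval. A quantity is $O(\lambda^{-\infty})$ if it is at most $C_\ell\lambda^{-\ell}$ for every $\ell$.

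\section{Preliminaries and technical tools}\label{tt}

\subsection{Regular operators}
A bounded operator $S$ between our $L^2$ spaces is \emph{regular} if all its iterated commutators with $D_1,\dots,D_n$ are bounded. Equivalently, $S(y)=e^{iy\cdot D}Se^{-iy\cdot D}$ is a smooth function of $y\in\R^n$. For families, the bounds are understood to be uniform. Multiplications by our coefficients are regular, and so are products of regular operators.

For $j\in\Z^n$ let $\Pi_j$ be the spectral projection on the cube $j+[0,1)^n$, and put $S_{jk}=\Pi_jS\Pi_k$. A function $\phi$ on $\Z^n$ acts as the operator $\sum\phi(j)\Pi_j$. Fix a Schwartz function $\varrho$ whose Fourier transform is supported in the unit ball and equals $1$ near $0$. For $0<\eps\le1$ set
\[
S^\eps=\int\varrho(y)S(\eps y)\,dy .
\]

\begin{lemma}\label{reg}
Let $S$ be regular.
\begin{itemize}
\item[i.] $\|S_{jk}\|\le C_\ell(1+|j-k|)^{-\ell}$ for all $\ell$, and $S$ is uniformly bounded for each of the norms $\|\cdot\|_s$, $|\cdot|_k$.
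\item[ii.] The family $S^\eps$ is regular, and $S^\eps_{jk}=0$ if $|j-k|>\eps^{-1}+\sqrt n$. The family $\eps^{-\ell}(S-S^\eps)$ is regular for every $\ell$.
\item[iii.] If $S$ commutes with multiplication by functions of $t$, so does $S^\eps$.
\end{itemize}
\end{lemma}

We shall often use Schur's test: if $\|S_{jk}\|\le a(j-k)$, then $\|S\|\le\sum_ja(j)$.

\subsection{A parametrization of the unknown}\label{param}
For $\lambda\ge1$ let
\[
Kw(x)=\lambda\int_{x_1}^\infty e^{\lambda(x_1-y)}w(y,x')\,dy,\qquad \Theta w=\lambda^{-1/2}(Kw)|_{x_1=0},
\]
so that $\lambda^{-1}\partial_1K=K-I$.

\begin{lemma}\label{KT}
$K$ and $\Theta$ are regular, uniformly in $\lambda$.
\end{lemma}

For $V=(w,\varphi)$ we define $U=J_\lambda V$ by
\[
u^I=\lambda^{-1/2}Kw^I,\qquad u^{II}=\lambda^{-1/2}w^{II},\qquad\psi=\lambda^{-1}\varphi .
\]
Since $\lambda-\partial_1$ is injective on $H^s$, the map $J_\lambda$ is an isomorphism of $H^s$ onto $\cU^s$. The trace is $h=\Theta w^I$. If $V$ is smooth and $w$ has compact support in the open half-space, and $\varphi$ has compact support, then $J_\lambda V$ is a test pair. So test pairs are dense in $\cU^s$, and \eqref{H} extends to $\cU^\infty$. For finite $T$ it also applies to pairs which lie in $\cU^\infty$ after a cut-off beyond $T$.

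\subsection{Almost diagonal operators}
Let $\mu_k=2^k\gamma$, and for $k\ge0$ let $\Delta_k$ be the spectral projection on $\{\mu_k\le\Lambda<\mu_{k+1}\}$. A family $S$ is \emph{almost diagonal} if, for some $L$, its blocks satisfy
\[
\|\Delta_jS\Delta_k\|\le C\mu_k^L\ \text{ for all }j,k,\qquad
\|\Delta_jS\Delta_k\|\le C_\ell(\mu_j\mu_k)^{-\ell}\ \text{ for }|j-k|>L
\]
and all $\ell$. For an operator whose values are pairs $U$, the definition is applied to $\widetilde U$. Regular operators are almost diagonal by Lemma \ref{reg}, and the class is closed under sums and products. An operator has \emph{width} $L$ if its blocks vanish for $|j-k|>L$.

\begin{lemma}\label{cocycle}
Let $\cG,\cK_0,\cK_1,\dots$ be uniformly almost diagonal, and put $\cK_{k,i}=\cK_{k-1}\cdots\cK_i$, $\cK_{i,i}=I$. Suppose that, for some $m'\ge0$, the $\cK_{k,i}$ are uniformly bounded from $H^{m'}$ to $H^{-m'}$. Then $\cG\cK_{k,0}$ is the sum of an operator of width $L(k+1)$ and of an operator whose norm from $H^{-\ell}$ to $H^\ell$ is at most $C_\ell^{k+1}$, for every $\ell$.
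\end{lemma}

\section{Proof of Theorem \ref{main}}\label{pf}

\subsection{The strategy of the proof}
We do not try to absorb commutators. We show instead that, in a bounded time, a solution can change its frequency only by a bounded factor. The hypothesis can then be applied to each dyadic piece of the solution, and for a single piece all levels are equivalent.

The finite speed in frequency comes from Proposition \ref{weight}. This is an operator version of Bronshtein's theorem on the Lipschitz continuity of hyperbolic roots \cite{B1}. The idea of passing to a Taylor polynomial and continuing it to complex arguments goes back to Wakabayashi's proof of that theorem \cite{W} and to the local form of Bochner's tube theorem \cite{Ko}. In Gevrey classes such information leads to estimates with exponential weights \cite{B2,KW}. Here too the solutions are first obtained with exponentially large bounds, and $(H)_{s_0}$ then makes these bounds polynomial.

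\subsection{The normalized problem}
Let $\nu=\operatorname{diag}(\nu_i)$, and define
\[
\cP(z)V=(\lambda^{-1/2}F,\lambda^{-\nu}g),\qquad\text{where }(F,g)=P_{\lambda z}J_\lambda V .
\]
The matrix $(A_1(x)-A_1(0,x'))/\sigma$ is smooth with bounded derivatives. So the only term of $\mathcal L_\gamma$ which is not conormal is $A\partial_1u^I$, and it contributes $A(K-I)w^I$ to $\cP(z)V$. By Lemma \ref{KT} and $M_j=\nu M_j$,
\begin{equation}\label{P}
\cP(z)=\cA+z\cE+\lambda^{-1}\sum_{j=1}^n\cA_jD_j,\qquad\cA_n=i\cE .
\end{equation}
Here $\cA,\cE,\cA_j$ are regular, uniformly in $\lambda$, and commute with functions of $t$. Hence, for $a=a(t)$,
\begin{equation}\label{leib}
\cP(z)(aV)=a\cP(z)V+\lambda^{-1}a'\cE V .
\end{equation}

There is an integer $m\ge1$ such that
\begin{equation}\label{crude}
|V|_{-m,T}\le C(\lambda/\gamma)^m|\cP(\gamma/\lambda)V|_{m,T}\qquad(\gamma_0\le\gamma\le5\lambda,\ T\le+\infty).
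\end{equation}
To see this, divide \eqref{H}, with $s=s_0$ and $U=J_\lambda V$, by $\lambda^{s_0}$. In the normalized variables only powers of $\gamma/\lambda$ and of $\Lambda/\lambda$ remain, and
\[
\frac{\gamma}{5\lambda}\le\frac{\Lambda/\lambda}{(1+|D|^2/\lambda^2)^{1/2}}\le5 .
\]
This bounds $Kw^I$, $w^{II}$ and $\varphi$. The interior equation then bounds $(K-I)w^I$, at the cost of one derivative. Taking $\lambda=\gamma$ in \eqref{crude}, we also find $m'$ such that
\begin{equation}\label{crude2}
\|\widetilde U\|_{-m',T}\le C\|P_\gamma U\|_{m',T}\qquad(\gamma\ge\gamma_0,\ T\le+\infty).
\end{equation}

Assumption $(A)_2$ is used only in the next lemma, which is proved in Appendix \ref{appA}.

\begin{lemma}\label{ode}
For large $\lambda$ the operator $\cA+\cE$ is invertible on $L^2$, with uniformly bounded inverse.
\end{lemma}

\subsection{A modified operator}
We alter $\cP(z)$ at high frequencies, in order to make it bounded and invertible on $L^2$. For $0<\kappa\le1/3$ let
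\[
\vartheta(\xi)=\min\Big\{1,\Big(\frac{|\xi|}{\kappa\lambda}-1\Big)_+\Big\},\qquad
\varpi(\xi)=\frac\xi\lambda\min\Big\{1,\frac{3\kappa\lambda}{|\xi|}\Big\},
\]
\[
\cQ(z)=\cA+\cE\big(z+(1-z)\vartheta(D)\big)+\sum_j\cA_j\varpi_j(D).
\]
Then $\cQ(z)=\cP(z)$ on vectors with spectrum in $\{|\xi|\le\kappa\lambda\}$. For bounded $z$, the blocks $\cQ(z)_{jk}$ decay as in Lemma \ref{reg}.i. Since $|\varpi|\le3\kappa$, Lemma \ref{ode} allows us to fix $\kappa$ so that $\cQ(1)$ has a uniformly bounded inverse. From now on
\[
\eps=\lambda^{-1/(4m)},\qquad\mathcal D=\{z\in\mathbb C:\ |z|\le5,\ \re z\ge\eps\}.
\]

\begin{proposition}\label{inv}
For large $\lambda$ and $z\in\mathcal D$, the operator $\cQ(z)$ is invertible and $\|\cQ(z)^{-1}\|\le C(\re z)^{-m}$.
\end{proposition}

\begin{proof}
First let $V$ have spectrum in $\{|\xi|\le\lambda\}$. Apply \eqref{crude}, with $\gamma=\lambda\re z$ and $T=+\infty$, to $V'=e^{i\lambda t\im z}V$, whose spectrum lies in $\{|\xi|\le6\lambda\}$. By Lemma \ref{reg}, the part of $\cP(\re z)V'$ in $\{|\xi|\ge7\lambda\}$ is $O(\lambda^{-\infty})\|V\|$ in the norm $|\cdot|_m$, and can be absorbed. By \eqref{leib} we get
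\begin{equation}\label{low}
\|V\|\le C(\re z)^{-m}\|\cP(z)V\| .
\end{equation}

Now let $V\in L^2$. Choose real functions $\beta_a$ on $\Z^n$, with supports of diameter $O(\lambda^{1/2})$, such that
\[
\sum_a\beta_a^2=1,\qquad\sum_a|\beta_a(j)-\beta_a(k)|^2\le C\lambda^{-1}|j-k|^2 .
\]
Schur's test gives $\sum_a\|[\beta_a,\cQ(z)]V\|^2\le C\lambda^{-1}\|V\|^2$. Put $V_a=\beta_aV$.

If the spectrum of $V_a$ does not meet $\{|\xi|\le2\kappa\lambda\}$, then $\cQ(z)V_a=\cQ(1)V_a$. Otherwise it lies in $\{|\xi|\le3\kappa\lambda\}$, and $\vartheta$ varies on it by $O(\lambda^{-1/2})$. In that case
\[
\cQ(z)V_a=\cP(z_a)V_a+O(\lambda^{-1/2})\|V_a\|
\]
for some $z_a$ on the segment $[z,1]$, and \eqref{low} applies, with $\re z_a\ge\frac15\re z$. Summing over $a$,
\[
\|V\|\le C(\re z)^{-m}\big(\|\cQ(z)V\|+\lambda^{-1/2}\|V\|\big).
\]
The last term is absorbed because $\eps^{-m}=\lambda^{1/4}$. The resulting lower bound holds on the convex set $\mathcal D$, and $\cQ(1)$ is invertible. The method of continuity concludes the proof.
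\end{proof}

\subsection{The estimate with exponential weights}
Let $\cP^\eps,\cQ^\eps$ be obtained from $\cP,\cQ$ by replacing $\cA,\cE,\cA_j$ with $\cA^\eps,\cE^\eps,\cA_j^\eps$. Formula \eqref{leib} holds for $\cP^\eps$ and $\cE^\eps$. For $0<\gamma\le\lambda$ put
\[
\Gamma=\lambda(3\eps-\eps^2),\qquad z_1=(\gamma+\Gamma)/\lambda .
\]

\begin{proposition}\label{weight}
There is $\rho\in(0,1]$ with the following property. For large $\lambda$, and for every bounded $1$-Lipschitz function $\phi:\Z^n\to\R$, the operator $\cQ^\eps(z_1)$ is invertible and
\[
\|W\cQ^\eps(z_1)^{-1}W^{-1}\|\le C\eps^{-m},\qquad W=e^{\rho\eps\phi}.
\]
The constants do not depend on $\phi$.
\end{proposition}

It is essential that $\rho$ does not depend on $\eps$. A direct perturbation argument would require $\rho=O(\eps^{m-1})$.

\begin{proof}
Write $\operatorname{ad}S=[\phi,S]$. By Schur's test, $\|\operatorname{ad}^k\cQ(z)\|\le C_k$ for $z\in\mathcal D$. On the half-disc $\Omega=\{|\zeta|\le1,\ \im\zeta\le0\}$ define
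\[
z(\zeta)=\frac\gamma\lambda+\eps+\zeta^2+2i\zeta,\qquad
\cR_\rho(\zeta)=\sum_{k=0}^{2m}\frac{(i\rho\zeta)^k}{k!}\operatorname{ad}^k\cQ(z(\zeta)).
\]
For $\zeta=\zeta_1-i\zeta_2\in\Omega$ we have $\re(\zeta^2+2i\zeta)=\zeta_1^2-\zeta_2^2+2\zeta_2\ge|\zeta|^2$. So $z(\zeta)\in\mathcal D$, and by Proposition \ref{inv}
\[
\|\cQ(z(\zeta))^{-1}\|\le C(\eps+|\zeta|^2)^{-m}.
\]
On the arc $|\zeta|=1$ we have $\cR_\rho=\cQ(z(\zeta))+O(\rho)$. For real $\zeta$, Taylor's formula gives
\[
\cR_\rho(\zeta)=e^{i\rho\zeta\phi}\cQ(z(\zeta))e^{-i\rho\zeta\phi}+O(|\rho\zeta|^{2m+1}),
\]
and the exponentials are unitary. Hence there is $\rho_0\in(0,1]$, independent of $\lambda$ and $\phi$, such that
\begin{equation}\label{bdry}
\|\cR_\rho(\zeta)^{-1}\|\le C\eps^{-m}\qquad\text{for }\zeta\in\partial\Omega,\ 0\le\rho\le\rho_0 .
\end{equation}

Consider the set of $\rho\in[0,\rho_0]$ for which $\cR_\rho$ is invertible on all of $\Omega$. It is relatively open and contains $0$. For $\rho$ in this set $\cR_\rho^{-1}$ is holomorphic, so the maximum principle extends the bound \eqref{bdry} to $\Omega$. The set is therefore also closed, and it contains $\rho_0$.

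Take $\rho=\rho_0$ and $\zeta=-i\eps$, so that $z(\zeta)=z_1$. Let $p_{2m}$ be the Taylor polynomial of degree $2m$ of the exponential, and put $y=\rho\eps(\phi(j)-\phi(k))$. The $(j,k)$ block of $W\cQ^\eps(z_1)W^{-1}-\cR_\rho(-i\eps)$ is
\[
\big(e^y-p_{2m}(y)\big)\cQ^\eps(z_1)_{jk}+p_{2m}(y)\big(\cQ^\eps(z_1)-\cQ(z_1)\big)_{jk}.
\]
We have $|y|\le\eps|j-k|$, and this is bounded whenever $\cQ^\eps(z_1)_{jk}\ne0$. By Lemma \ref{reg} and Schur's test, the difference has norm $O(\eps^{2m+1})$. A Neumann series completes the proof.
\end{proof}

\subsection{Approximate solutions with localized spectrum}
Put $\eta=\kappa/64$ and $\tau=\rho\eta/100$.

\begin{proposition}\label{step}
Let $\gamma_0\le\gamma\le\lambda$, $t_*\in\R$, and let $E\subset\{|\xi|\le\kappa\lambda/2\}$ be a Borel set. There is a linear map $f\mapsto V$, defined for $f=1_E(D)f\in L^2$, such that the spectrum of $V$ lies within distance $2\eta\lambda$ of $E$, $\|V\|\le C\lambda^{m+1}\|f\|$, and
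\[
\|\cP(\gamma/\lambda)V-f\|_{L^2(t<t_*+\tau)}\le\|f\|_{L^2(t<t_*)}+O(\lambda^{-\infty})\|f\| .
\]
\end{proposition}

\begin{proof}
For bounded $\lambda$ take $V=0$. Let then $\lambda$ be large, $t_*=0$ and $\|f\|=1$. We abbreviate $\cP=\cP(\gamma/\lambda)$ and $\cP^\eps=\cP^\eps(\gamma/\lambda)$. Let $\phi(j)$ be the minimum of $\eta\lambda$ and of the distance from $j$ to the indices of the cubes which meet $E$. With $W$ as in Proposition \ref{weight}, we have $Wf=f$.

\emph{Step 1: cut-off functions.} Let $\chi$ and $\omega$ be the convolutions of $(\lambda/\pi)^{1/2}e^{-\lambda t^2}$ with the indicator functions of $(-\tau,\infty)$ and $(-\infty,2\tau)$ respectively. The Fourier transforms of $\chi e^{-\Gamma t}$ and $\omega e^{\Gamma t}$ are
\[
\frac{e^{\tau\zeta+\zeta^2/4\lambda}}{\zeta}\Big|_{\zeta=\Gamma+i\xi_n}\qquad\text{and}\qquad
\frac{e^{2\tau\zeta+\zeta^2/4\lambda}}{\zeta}\Big|_{\zeta=\Gamma-i\xi_n}.
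\]
Since $\Gamma=o(\lambda)$, both are bounded by $e^{3\tau\Gamma-\xi_n^2/4\lambda}$. Moreover $\|We^{i\xi_nt}W^{-1}\|\le Ce^{\eps|\xi_n|}$ and $\eps^2\lambda=o(\Gamma)$. Therefore multiplication by $\chi e^{-\Gamma t}$ or $\omega e^{\Gamma t}$ has norm $O(e^{4\tau\Gamma})$, both for $\|W\cdot\|$ and for each $|\cdot|_k$. The contribution of $|\xi_n|\ge\eta\lambda/2$ to these multiplications has norm $O(e^{-c\lambda})$ for each $|\cdot|_k$, with $c>0$.

\emph{Step 2: a solution with exponential bounds.} Let
\[
v=\cQ^\eps(z_1)^{-1}(\chi e^{-\Gamma t}f).
\]
By Proposition \ref{weight}, $\|Wv\|\le e^{5\tau\Gamma}$. Let $v_0$ be the projection of $v$ on the cubes where $\phi<\eta\lambda$. Since $\rho\eps\eta\lambda\ge33\tau\Gamma$, we have $\|v-v_0\|\le e^{-28\tau\Gamma}$. The spectrum of $v_0$ lies in $\{|\xi|\le\kappa\lambda\}$, so
\[
R:=\cP^\eps(z_1)v_0-\chi e^{-\Gamma t}f=\cQ^\eps(z_1)(v_0-v).
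\]
The second expression gives $\|R\|\le Ce^{-28\tau\Gamma}$, and the first gives $|R|_{2m}\le Ce^{5\tau\Gamma}$. By interpolation $|R|_m\le Ce^{-11\tau\Gamma}$, whence $|\omega e^{\Gamma t}R|_m=O(\lambda^{-\infty})$.

Put $v_1=e^{\Gamma t}v_0$ and $V_1=\omega v_1$. By \eqref{leib},
\begin{equation}\label{v1}
\cP^\eps v_1=\chi f+e^{\Gamma t}R .
\end{equation}
Let $V$ be the part of $V_1$ with spectrum within distance $2\eta\lambda$ of $E$. By Step 1, $|V_1-V|_k=O(\lambda^{-\infty})$ for all $k$. In particular
\begin{equation}\label{bern}
|V_1|_{m+1}\le C|V_1|_{-m}+O(\lambda^{-\infty}).
\end{equation}

\emph{Step 3: a polynomial bound.} Call a function of $t$ \emph{admissible} if its $k$-th derivative is $O(\lambda^k)$ for every $k\ge0$. Admissible functions are uniformly bounded multipliers for $|\cdot|_{k,T}$, $k\in\Z$. The function $\omega$ is decreasing, and
\begin{equation}\label{om}
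|\omega^{(k)}(t)|\le C_k\lambda^k\omega(t)\qquad(t\le3).
\end{equation}
Indeed, with $y=\lambda^{1/2}(t-2\tau)$ and $k\ge1$, we have $|\omega^{(k)}|\le C_k\lambda^{k/2}(1+|y|)^{k-1}e^{-y^2}$. On the other hand $\omega\ge\frac12$ for $y\le0$, and $\omega\ge c(1+y)^{-1}e^{-y^2}$ for $y\ge0$.

Choose $O(\lambda)$ admissible functions $a_j$, supported in intervals $(T_j-2/\lambda,T_j)$ with $|T_j|\le2$, whose sum is bounded and equals $1$ on $[-1,1]$. For $|t|\ge1$ we have $\omega e^{\Gamma t}\le e^{-\Gamma}$, so $\|(1-\sum a_j)V_1\|=O(\lambda^{-\infty})$. By \eqref{om}, the function $a_j\omega/\omega(T_j)$ is admissible, and $\omega(T_j)/\omega$ agrees with an admissible function for $t\le T_j$. So \eqref{crude} gives
\[
|a_jV_1|_{-m}\le C\omega(T_j)|v_1|_{-m,T_j}\le C\lambda^m\omega(T_j)|\cP v_1|_{m,T_j}\le C\lambda^m|\omega\cP v_1|_{m,2}.
\]
From \eqref{v1} and \eqref{leib},
\[
\omega\cP v_1=\omega\chi f+\omega e^{\Gamma t}R+(\cP-\cP^\eps)V_1-\frac{\omega'}{\lambda\omega}(\cE-\cE^\eps)V_1 .
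\]
By Lemma \ref{reg}.ii and \eqref{om}, this yields $|\omega\cP v_1|_{m,2}\le C+O(\lambda^{-\infty})|V_1|_{m+1}$. We sum over $j$, use \eqref{bern}, and absorb the last term, which is finite. The result is
\[
|V_1|_{m+1}\le C\lambda^{m+1}.
\]

\emph{Step 4: the error.} We have
\[
\cP V_1=\omega\chi f+\omega e^{\Gamma t}R+(\cP-\cP^\eps)V_1+\lambda^{-1}\omega'e^{\Gamma t}\cE^\eps v_0 .
\]
The second and third terms are $O(\lambda^{-\infty})$ in $L^2$. For $t<\tau$, the functions $1-\omega$ and $\omega'e^{\Gamma t}$ are $O(e^{-c\lambda})$, while $\|v_0\|\le e^{5\tau\Gamma}$. Finally $0\le\chi\le1$, and $1-\chi=O(e^{-c\lambda})$ for $t\ge0$. This proves the error bound for $V_1$, and hence for $V$.
\end{proof}

\subsection{Exact solutions for short times}
Let $\delta=\tau/10$ and $t_l=l\delta$, $l\in\Z$. Let $\chi_l(t)=\chi_0(t-t_l)$, where $\chi_0$ is smooth, equal to $0$ for $t\le0$ and to $1$ for $t\ge\delta$. Put
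\[
\theta_l=\chi_l-\chi_{l+1},\qquad\tilde\theta_l=\chi_{l-1}-\chi_{l+2}.
\]
The $\theta_l$ form a partition of unity. The function $\tilde\theta_l$ is supported in $[t_{l-1},t_{l+3}]$ and equals $1$ on $[t_l,t_{l+2}]\supset\operatorname{supp}\theta_l$.

\begin{proposition}\label{short}
For $\gamma\ge\gamma_0$ and $l\in\Z$ there are uniformly almost diagonal operators $G_l$ such that $P_\gamma G_lf=\tilde\theta_lf$ for $t<t_{l+7}$.
\end{proposition}

\begin{proof}
It suffices to define $G_l$ linearly on the range of each $\Delta_k$. Let $f=\Delta_kf$ and $\|f\|=1$. Define the frequency sets
\[
E_k=\{\mu_k/2\le\Lambda<4\mu_k\},\qquad E_i=\{\Lambda<4\mu_i\}\quad(i>k).
\]
By Lemma \ref{reg}, $f^i=1_{E_i}(D)\tilde\theta_lf$ differs from $\tilde\theta_lf$ by $O(\mu_i^{-\infty})$ in $L^2$. Apply Proposition \ref{step} with $\lambda=8\mu_i/\kappa$, $E=E_i$ and $t_*=t_{l-1}$ to the datum $f^i$, normalized as in the definition of $\cP$. Call $V^i$ the result, and put $U^i=J_\lambda V^i$. For a fixed $L$ and all $j\ge0$ we obtain
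\[
\|\widetilde U^i\|_j\le C_j\mu_i^{j+L},\qquad\|P_\gamma U^i-\tilde\theta_lf\|_{L^2(t<t_{l+9})}=O(\mu_i^{-\infty}).
\]
After a cut-off and interpolation, the error is $O(\mu_i^{-\infty})$ in every norm $\|\cdot\|_{j,t_{l+8}}$. By \eqref{crude2},
\[
(1-\chi_{l+7})(\widetilde U^{i+1}-\widetilde U^i)=O(\mu_i^{-\infty})
\]
in $H^{-m'}$. By interpolation again, the same holds in every $H^j$.

Therefore $G_lf=\lim_i(1-\chi_{l+7})U^i$ exists in $\cU^\infty$ and solves the equation for $t<t_{l+7}$. It differs from $(1-\chi_{l+7})U^k$ by $O(\mu_k^{-\infty})$ in all norms. Since $2\eta\lambda=\mu_k/4$ for $i=k$, the spectrum of $V^k$ lies in $\{\mu_k/4\le\Lambda\le5\mu_k\}$. So $G_l$ is almost diagonal.
\end{proof}

\subsection{End of the proof}
Put $U^\flat=(u,b_n\psi+M_nh)$, so that $P_\gamma(aU)=aP_\gamma U+a'U^\flat$ for $a=a(t)$. Fix $l$, and for $k\ge0$ define
\[
\cG_kf=(1-\chi_{l+3k+3})G_{l+3k}f,\qquad\cK_kf=\chi_{l+3k+3}'(G_{l+3k}f)^\flat .
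\]
These operators are uniformly almost diagonal, and
\[
P_\gamma\cG_k=\tilde\theta_{l+3k}-\cK_k,\qquad\tilde\theta_{l+3k+3}\cK_k=\cK_k .
\]
Let $f\in H^\infty$. By \eqref{crude2}, $\cG_kf$ is supported in $t_{l+3k-1}\le t\le t_{l+3k+4}$. Hence the sum
\[
\mathsf G_lf=\sum_{k\ge0}\cG_k\cK_{k,0}f
\]
is locally finite in time, and it solves $P_\gamma\mathsf G_lf=\tilde\theta_lf$ for all $t$.

Let us check the hypothesis of Lemma \ref{cocycle}. For $k\ge1$ the pair
\[
U'=\sum_{j\le k-2}\cG_j\cK_{j,0}f+G_{l+3k-3}\cK_{k-1,0}f
\]
solves $P_\gamma U'=\tilde\theta_lf$ for $t<t_{l+3k+4}$, and $\cK_{k,0}f=\chi'_{l+3k}(U')^\flat$. So \eqref{crude2} gives $\|\cK_{k,0}f\|_{-m'}\le C\|f\|_{m'}$. Replacing $l$ by $l+3i$, we get the same bound for $\cK_{k,i}$.

The operator $\theta_i\mathsf G_l$ vanishes for $i\le l-3$. Otherwise it is a sum of at most three terms $\theta_i\cG_k\cK_{k,0}$, with $k+1\le i-l+3$. By $(H)_{s_0}$ it is uniformly bounded from $Y^{s_0}$ to $X^{s_0}$. Its dyadic blocks at distance $j$ from the diagonal therefore have norm at most $C_s2^{j|s-s_0|}$ from $Y^s$ to $X^s$. We use this for $j\le L(i-l+3)$, and Lemma \ref{cocycle} for the other blocks. For $G_{i,l}=\theta_i\mathsf G_l\theta_l$ this gives
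\begin{equation}\label{growth}
\|G_{i,l}\|_{Y^s\to X^s}\le C_s^{\,i-l+3}\qquad(\gamma\ge\gamma_0).
\end{equation}

By the uniqueness contained in \eqref{crude2}, the dependence on $\gamma$ is
\[
G_{i,l}^{(\gamma)}=e^{-(\gamma-\gamma_0)t}\,\tilde\theta_i\,G_{i,l}^{(\gamma_0)}\,\tilde\theta_l\,e^{(\gamma-\gamma_0)t}.
\]
The norms with parameters $\gamma$ and $\gamma_0$ are equivalent up to powers of $\gamma$. Hence, for some $L_s$,
\[
\|G_{i,l}\|_{Y^s\to X^s}\le\gamma^{L_s}C_s^{\,i-l+3}e^{-(\gamma-\gamma_0)\delta(i-l-4)}.
\]
For $i-l\ge5$ and $\gamma$ large, depending on $s$, this is at most $2^{-(i-l)}$. For $i-l\le4$ we keep \eqref{growth}. Next, for every real $s$,
\[
\sum_l\|\tilde\theta_lv\|_s^2\le C\|v\|_s^2,\qquad\Big\|\sum_i\tilde\theta_iv_i\Big\|_s^2\le C\sum_i\|v_i\|_s^2,
\]
by the Leibniz rule, duality and interpolation. By Young's inequality, $G=\sum_{i,l}G_{i,l}$ is bounded from $Y^s$ to $X^s$, uniformly for large $\gamma$.

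If $f\in H^\infty$ has compact support in time, then $P_\gamma Gf=f$. If moreover $f$ vanishes for $t<T$, so does $Gf$, by \eqref{crude2}. The interior equation controls $\partial_1u^I$, so $G$ is also bounded from $Y^s$ to $\cU^{s'}$, where $s'=\min\{s-1,s+1-\alpha_2\}$. Both properties therefore extend to all $f\in Y^s$ by density; for the second one, translate $f$ forward in time before mollifying. Applying $G$ to the extensions of $f|_{t<T}$, we obtain
\[
\|Gf\|_{X^s,T}\le C_s\|f\|_{Y^s,T}.
\]

For test pairs we have $GP_\gamma U=U$ by \eqref{crude2}, and this proves $(H)_s$. Finally, take $\gamma_s$ so large that $G$ is also bounded at the level $s'-1-\alpha_3-\alpha_4$. Then $GP_\gamma U=U$ on $\cU^{s'}$ by density. Every solution with $f\in Y^s$ and $\|U\|_{X^s}<\infty$ belongs to $\cU^{s'}$, and so equals $Gf$. Theorem \ref{main} is proved.\qed

\appendix
\section{Proof of some technical lemmata}\label{appA}

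\subsection{Proof of Lemma \ref{reg}}
Let $\varrho_1$ be a Schwartz function whose Fourier transform equals $1$ on $[-1,1]^n$. Then
\[
S_{jk}=\Pi_j\int\varrho_1(y)e^{-iy\cdot(j-k)}S(y)\,dy\ \Pi_k ,
\]
and integration by parts gives the decay in i. The boundedness follows from Peetre's inequality and Schur's test.

The operator $S^\eps$ moves the spectrum by at most $1/\eps$, and averaging commutes with taking commutators with $D_j$. Since $\varrho$ has integral one and all its higher moments vanish, Taylor's formula shows that $S-S^\eps$ and its commutators are $O(\eps^\ell)$ for all $\ell$. This proves ii. For iii, note that each $S(y)$ commutes with functions of $t$.

\subsection{Proof of Lemma \ref{KT}}
Both operators have norm at most $1$ and commute with $D_2,\dots,D_n$. Put $Z=iD_1$. We have $[Z,\partial_1]=-\sigma'\partial_1-\sigma''/2$ and $(Zv)|_{x_1=0}=\frac12v|_{x_1=0}$. Since $K=\lambda(\lambda-\partial_1)^{-1}$, on test functions
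\[
[Z,K]=KS_1,\qquad\Theta Z=\tfrac12\Theta-\Theta S_1,\qquad S_1=\sigma'(I-K)-\frac{\sigma''}{2\lambda}K .
\]
All iterated commutators are then uniformly bounded, by induction.

\subsection{Proof of Lemma \ref{cocycle}}
Write $\cK_i=\cB_i+\cR_i$, where $\cB_i$ has width $L$ and $\cR_i$ is uniformly bounded from $H^{-\ell}$ to $H^\ell$ for each $\ell$. With $\cB_{k,i}=\cB_{k-1}\cdots\cB_i$,
\[
\cK_{k,0}-\cB_{k,0}=\sum_{j<k}\cK_{k,j+1}\cR_j\cB_{j,0}=\sum_{j<k}\cB_{k,j+1}\cR_j\cK_{j,0}.
\]
By the first identity, the norms $a_k$ of $\cB_{k,0}:H^{m'}\to H^{-m'}$ satisfy $a_k\le C+C\sum_{j<k}a_j$. So they grow at most exponentially. Since $\cB_{k,0}$ has width $Lk$, it follows that
\[
\|\cB_{k,0}\|_{H^{s+m'}\to H^{s-m'}}\le C_s^{k+1}\qquad\text{for all }s .
\]
In the same way $\cB_{k,i}$ is bounded by $C_s^{k-i+1}$. The second identity and the discrete Gronwall lemma now give a bound of the same form for $\cK_{k,0}$. Inserting both bounds in the second identity, we find
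\[
\|\cK_{k,0}-\cB_{k,0}\|_{H^{-\ell}\to H^\ell}\le C_\ell^{k+1}.
\]
It remains to split $\cG$ as we split $\cK_i$, and to multiply.

\subsection{Proof of Lemma \ref{ode}}
With $v=Kw^I$, we have $\cA+\cE=\cP_0+O(\lambda^{-1})$, where
\[
\cP_0V=\big(v+\lambda^{-1}A\partial_1v,\ w^{II},\ \hat b\varphi+\lambda^{-1/2}\hat Mv|_{x_1=0}\big),
\]
$\hat b=(I-\nu)b_n$ and $\hat M=(I-\nu)M+M_n$. After the unitary rescaling $y=\lambda x_1$, the operator $\cP_0$ does not depend on $\lambda$. It is a family, indexed by $x'$, of problems on the half-line for the equation $v+A\partial_yv=F^I$, and the norm of $w^I$ is equivalent to the $H^1_y$ norm of $v$.

The matrices $A(x')$ lie in a compact set of invertible matrices with real spectrum. So the Fourier transform in $y$ gives a particular solution, uniformly bounded from $L^2_y$ to $H^1_y$. The homogeneous solutions in $H^1_y$ are the functions $e^{-yA^{-1}}h_0$, with $h_0$ in the $p$-dimensional spectral subspace $E_+(x')$ of the positive eigenvalues. Since $d=p+q$, it is enough to prove that, uniformly in $x_0'$,
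\begin{equation}\label{lop}
|\varphi_0|+|h_0|\le C|\hat b(x_0')\varphi_0+\hat M(x_0')h_0|\qquad(\varphi_0\in\mathbb C^q,\ h_0\in E_+(x_0')).
\end{equation}

Let $a\in C_0^\infty(\R^{n-1})$ with $\|a\|=1$, and define $V$ by
\[
v=\lambda^{1/2}a(x')e^{-\lambda x_1A(x_0')^{-1}}h_0,\qquad w^{II}=0,\qquad\varphi=a\varphi_0 .
\]
All the $D$-derivatives of $V$ are bounded in $L^2$ as $\lambda\to\infty$, and $\|V\|$, $\|\cP_0V\|$ do not depend on $\lambda$. So \eqref{crude}, with $\gamma=\lambda\to\infty$ and $T=+\infty$, gives $\|V\|\le C\|\cP_0V\|$, with $C$ independent of $a$. When the support of $a$ shrinks to $x_0'$, the interior part of $\cP_0V$ tends to zero, and \eqref{lop} follows.

\section{Two examples}\label{appB}
In both examples $n=3$ and $x=(x_1,y,t)$. After a Fourier transform in $t$, the operator $\gamma+\partial_t$ becomes $\zeta=\gamma+i\xi_3$.

\subsection{Proof of Theorem \ref{counter}, statement 1}
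Take $N=d=2$, $r=p=q=1$, and
\begin{align*}
(\gamma+\partial_t+\partial_1)u_1&=F_1,&(\gamma+\partial_t)u_2&=F_2,\\
\tanh y\,(\gamma+\partial_t+\partial_y)h&=g_1,&(\gamma+\partial_t)\psi&=g_2 .
\end{align*}
Cutting off the coefficients outside the unit half-cylinder puts this problem in the class of \cite{MST}.

\emph{The estimate with $s=1$.} It suffices to treat $\alpha=0$. For large $\gamma$, the energy method gives
\[
\gamma\|u\|^2_{1,T}\le C\big(\gamma^{-1}\|F\|^2_{1,T}+\|h\|^2_{1,T}\big),\qquad\gamma\|\psi\|_{1,T}\le C\|g_2\|_{1,T};
\]
the commutator of $\sigma\partial_1$ with $\partial_1$ is controlled by the equation for $u_1$. So we only have to show that
\begin{equation}\label{ex1}
\|h\|_{1,T}\le C\gamma^{-1/2}\|g_1\|_{3/2,T}.
\end{equation}
For $g\in H^1(\R_y)$ put $[g]=|\zeta|\|g\|+\|g'\|$, and define
\[
g^\circ=g-\frac{g(0)}{1+\zeta|y|},\qquad k=\frac{g^\circ}{\tanh y},\qquad S_\zeta g=(\zeta+\partial_y)^{-1}k .
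\]
Since $|g(0)|\le|\zeta|^{-1/2}[g]$, we have $[g^\circ]\le C[g]$. Hardy's inequality gives $\|k\|\le C[g]$. Splitting the integral at $|y|=1/|\zeta|$, we find
\[
\|k\|_{L^1(|y|<1)}\le C|\zeta|^{-1/2}[g],\qquad\text{while}\qquad\|k\|_{L^2(|y|>1)}\le C|\zeta|^{-1}[g].
\]
The operator $(\zeta+\partial_y)^{-1}$ has norm at most $\gamma^{-1/2}$ from $L^1$ to $L^2$, and at most $\gamma^{-1}$ on $L^2$. Since $\partial_yS_\zeta g=k-\zeta S_\zeta g$, it follows that
\[
[S_\zeta g]\le C(|\zeta|/\gamma)^{1/2}[g].
\]
Now $S_\zeta$ is holomorphic in $\zeta$. By the Paley--Wiener theorem, the corresponding operator preserves vanishing for $t<T$. It maps $g_1$ to $h$, because $g_1$ vanishes at $y=0$. This proves \eqref{ex1}.

\emph{Failure for $s=0$.} Let $H\in C_0^\infty(0,\infty)$. Let $a_1,a_2$ be cut-off functions with small support, equal to $1$ near $0$. Take $u_2=\psi=0$ and
\[
u_1=a_1(x_1)e^{-\gamma x_1}H(\gamma y)\,a_2(t-y-x_1).
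\]
As $\gamma\to\infty$, the source $F$ is exponentially small in every norm, and
\[
\gamma^2\|u\|^2\to\tfrac12\|H\|^2\|a_2\|^2,\qquad\|g\|_{1/2}^2\to\|y(H+H')\|^2_{H^{1/2}(\R)}\|a_2\|^2 .
\]
So \eqref{mst} with $s=0$, for either value of $\alpha$, would imply
\begin{equation}\label{false}
\|H\|\le C\|y(H+H')\|_{H^{1/2}(\R)}\qquad\text{for all }H\in C_0^\infty(0,\infty).
\end{equation}
Let $\chi$ be smooth, equal to $0$ for $y\le1$ and to $1$ for $y\ge2$, and put $H_j=e^{-y}(\chi(2^jy)-\chi(y/j))$. Then $H_j\to e^{-y}$ in $L^2(0,\infty)$. With $\phi=y\chi'$,
\[
y(H_j+H_j')=e^{-y}\big(\phi(2^jy)-\phi(y/j)\big).
\]
This sequence is bounded in $H^{1/2}$, by the scale invariance of the homogeneous norm, and tends to $0$ in $L^2$. So it tends weakly to $0$ in $H^{1/2}$. By Mazur's lemma, suitable convex combinations of its tails tend to $0$ strongly, which contradicts \eqref{false}.

\subsection{Proof of Theorem \ref{counter}, statement 2}
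Take $N=r=1$, $p=0$, $q=d=2$ and $\cV=\sin y\,\partial_y$. The problem is $(\gamma+\partial_t-\partial_1)u=F$ with
\[
(\gamma+\partial_t+\cV)\psi_1-\psi_2=g_1,\qquad(\gamma+\partial_t+\cV)\psi_2-\cV\psi_1=g_2 .
\]
The energy identity gives $\gamma\|u\|^2+\|h\|^2\le\gamma^{-1}\|F\|^2$. Let $z_\pm$ be the roots of $(\zeta+z)^2=z$; they satisfy $|z_\pm+\zeta|\le2|\zeta|^{1/2}$. By Cramer's rule, $(\cV-z_+)(\cV-z_-)\psi$ is a first order operator in $(\zeta,\cV)$ applied to $g$.

We claim that for every integer $k\ge0$ there is $j\ge k$ such that, for all large $|z|$ and all Schwartz functions $w$,
\begin{equation}\label{lap}
\|w\|_{H^k(\R)}\le C\|(\cV-z)w\|_{H^j(\R)}.
\end{equation}
If $|\re z|\ge R$, with $R$ large depending on $k$, this is the usual energy estimate. Let $|\re z|\le R$, and put $f=(\cV-z)w$. Differentiate $j$ times, multiply by $\cos y\,\partial_y^j\bar w$, and integrate the real part. The coefficient of $|\partial_y^jw|^2$ is
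\[
\tfrac12+(j-1)\cos^2y-\re z\,\cos y ,
\]
which is at least $\frac14$ if $j\ge R^2+1$. Hence $\|w\|_{H^j}\le C(\|f\|_{H^j}+\|w\|_{H^{j-1}})$. The equation also gives $|z|\|w\|_{H^{j-1}}\le\|f\|_{H^{j-1}}+C\|w\|_{H^j}$, and \eqref{lap} follows.

Let $\gamma$ be large, and fix $\zeta$. If $\gamma\ge4|\zeta|^{1/2}$, then $\re z_\pm\le-\gamma/2$, and the energy estimate gives $\gamma^2\|\psi\|\le C\|\Lambda g\|$. Otherwise $\gamma\le16\Lambda/\gamma$ and $\Lambda\le16(\Lambda/\gamma)^2$, while two applications of \eqref{lap} give $\|\psi\|\le C\|\Lambda^\ell g\|$ for a fixed $\ell$. In both cases
\[
\gamma\|\psi\|\le C\|(\Lambda/\gamma)^{2\ell+1}g\| .
\]
This proves \eqref{H} for $s=0$ and $T=+\infty$, with losses $(0,1,0,2\ell+1)$.

Now let $w_z=(\tan\frac y2)^z$ on $(0,\pi)$, extended by zero. For $|\re z|<\frac12$ it belongs to $L^2(\R)$ and satisfies $\cV w_z=zw_z$ in the sense of distributions. The number $z=2i\gamma^2$ is a root for $\zeta=\gamma+i(\gamma-2\gamma^2)$. So, for $\xi_3$ in an open interval, there is a continuous root $z$ with $|\re z|<\frac14$. Superposing the vectors $(w_z,(\zeta+z)w_z)$ over this interval, we obtain $\psi\in L^2(\R^2)$, $\psi\neq0$, with $b_\gamma\psi=0$. Test functions which tend to $\psi$ in $L^2$ have data which tend to $0$ in $H^{-1}$. Therefore \eqref{H} with $T=+\infty$ fails for $s=-2\ell-2$, for every large $\gamma$.

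\end{document}
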